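\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\mg}{\mathfrak g}
\newcommand{\mh}{\mathfrak h}
\newcommand{\mn}{\mathfrak n}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\gr}{\operatorname{gr}}

\title[Minimal finite $W$-algebra and cuspidal modules]{\bf
Irreducible modules over the minimal nilpotent finite $W$-algebra
and cuspidal $\mathfrak{sl}_{n+1}$-modules: a short proof}
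\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $W$ be the minimal nilpotent finite $W$-algebra of $\mathfrak{sl}_{n+1}$ and $\tau\colon W\to U(\mathfrak{gl}_n)$ its Miura map. We give a short proof of the theorem of G.~Liu and M.~Li that the finite-dimensional irreducible $W$-modules are the irreducible quotients of the restrictions $V(\lambda)^\tau$ of finite-dimensional irreducible $\mathfrak{gl}_n$-modules. A Verma module over $W$ is the restriction of a Verma module over $\mathfrak{gl}_n$, once for each root of a quadratic equation, and a single $\mathfrak{sl}_2$ identity shows that one of the roots gives a dominant weight. We also obtain the composition factors of $V(\lambda)^\tau$ and the realization of all irreducible cuspidal $\mathfrak{sl}_{n+1}$-modules. The proofs use no Yangians, no central characters and none of the nonlinear relations of $W$.
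\end{abstract}

\maketitle

\noindent{{\bf Math. Subj. Class.} 2020: 17B10, 17B20, 17B35}

\section{Introduction}

A nilpotent element $e$ of a complex semisimple Lie algebra determines a finite $W$-algebra. The principal case goes back to Kostant \cite{K}, and the general construction to Premet \cite{Pr1}. Losev \cite{L} related the finite-dimensional irreducible modules of these algebras to primitive ideals. In type $A$, Brundan and Kleshchev \cite{BK,BK2} classified such modules by means of shifted Yangians. For minimal $e$, a presentation of the algebra was found in \cite{Pr2}, and its finite-dimensional modules were investigated in \cite{Pe}.

Cuspidal modules are the building blocks of weight modules with finite-dimensional weight spaces \cite{F}. The irreducible ones were classified by Mathieu \cite{M} through coherent families, and the blocks for $\fsl_{n+1}$ were described in \cite{GS}. G.~Liu and Y.~Li \cite{LL} linked the two subjects by showing that the minimal nilpotent finite $W$-algebra $W$ is a tensor factor of a localization of $U(\fsl_{n+1})$; see \cite{Liu} for a version in all types. Working with the Miura map $\tau\colon W\to U(\gl_n)$, G.~Liu and M.~Li \cite{LM} then proved that each finite-dimensional irreducible $W$-module is a quotient of $V(\la)^\tau$ for a finite-dimensional irreducible $\gl_n$-module $V(\la)$. They found the composition factors of $V(\la)^\tau$ and realized all irreducible cuspidal modules as quotients of Shen--Larsson modules. Their argument avoids Yangians. It derives the nonlinear commutation relations of $W$, iterates them in a highest weight module, and bounds the composition length by central characters of $\fsl_{n+1}$.

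We prove the same results without these three steps. Our starting point is that a Verma module over $W$ is the restriction of a Verma module over $\gl_n$, so every computation with it can be made in $\gl_n$. There, on suitable vectors, the quadratic generator $y_s$ acts as a multiple of a root vector:
\[
 y_sv=(\nu_s-s+|\nu|)\,E_{sn}v,
\]
where $\nu$ is the weight of $v$, see Lemma \ref{key}. This formula reduces the classification to the usual $\fsl_2$ identity. It also determines the singular vectors of $V(\la)^\tau$, and taking orthogonal complements shows that their number bounds the composition length. The classification needs only the PBW theorem and elementary highest weight theory for $\gl_n$. For the composition factors we add the branching rule from $\gl_n$ to $\gl_{n-1}$ and the invariant Hermitian form on $V(\la)$.

Several ingredients are borrowed. The elements $y_i$, the highest weight formalism built on them, the use of the powers of $E_{n,n-1}$, and the construction of a singular vector from the branching rule are those of \cite{LM}. Verma modules over a finite $W$-algebra of type $A$ are compared with restricted Verma modules in \cite{BK2}, at the level of Grothendieck groups. Our choice between two roots is the smallest case of the reordering of the rows of a tableau used there, which extends arguments of Tarasov and Drinfeld.

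In Section \ref{Sec.2} we derive from the definition the facts about $W$ that we need. Section \ref{Sec.3} contains the classification, Theorem \ref{main}, and the composition factors, Theorem \ref{factors} and Corollary \ref{dot}; these give Theorems 3.17 and 3.18 of \cite{LM}. In Section \ref{Sec.4} we prove the realization of cuspidal modules, Theorem \ref{realization}, which gives Theorem 4.2 and Corollary 4.5 of \cite{LM}.

The ground field is $\C$, and $n\geq 2$. Indices run from $1$ to $n$ unless otherwise stated. We write $\ep_1,\dots,\ep_n$ for the standard basis of $\C^n$, and put $\one=\sum_i\ep_i$ and $|\alpha|=\sum_i\alpha_i$. For $\la\in\C^n$, the Verma module over $\gl_n$ with highest weight vector $v_\la$ is $M(\la)$, and its irreducible quotient is $V(\la)$. The latter is finite-dimensional exactly when $\la$ belongs to
\[
 \Lambda_n^+=\{\la\in\C^n\mid \la_i-\la_{i+1}\in\Z_{\geq0}\text{ for all }i<n\}.
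\]

\section{Preliminaries}\label{Sec.2}

In this section we define $W$ and $\tau$, give a PBW basis, and relate $W$-modules to weight modules. The last subsection is used only in Section \ref{Sec.4}.

\subsection{The algebra $W$ and the map $\tau$}\label{def}

Let $e_{ij}$, $0\leq i,j\leq n$, be the matrix units, and let $\mg=\fsl_{n+1}$. Put
\[
 p_i=e_{0i},\qquad q_i=e_{i0},\qquad
 E_{ij}=e_{ij}-\tfrac{\delta_{ij}}{n+1}\mathrm{Id},\qquad
 h_i=E_{ii},\qquad I=\sum_ih_i.
\]
The $p_i$, the $E_{ij}$ and the $q_i$ span the components $\mg(-2)$, $\mg(0)$ and $\mg(2)$ of a grading of $\mg$. We identify $\mg(0)$ with $\gl_n$ so that the $E_{ij}$ are its matrix units. The $h_i$ span a Cartan subalgebra $\mh$, and
\begin{equation}\label{brackets}
 [p_k,E_{ij}]=\delta_{ki}p_j,\qquad [p_k,q_i]=-E_{ik}-\delta_{ki}I.
\end{equation}
Let $\fp=\mg(0)\oplus\mg(2)$, and let $\pi\colon U(\fp)\to U(\gl_n)$ be the homomorphism that fixes $\gl_n$ and kills $\mg(2)$.

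For $0\neq a\in\C^n$, the trace form with the minimal nilpotent element $e_a=\sum_ia_iq_i$ gives the character $p_i\mapsto a_i$ of $\mg(-2)$. Let $1_a$ be the image of $1$ in $Q_a=U(\mg)/\sum_iU(\mg)(p_i-a_i)$. It generates $Q_a$ freely over $U(\fp)$. Evaluation at $1_a$ therefore identifies the finite $W$-algebra $\mathrm{End}_{\mg}(Q_a)^{\mathrm{op}}$ with the subalgebra
\[
 W_a=\{u\in U(\fp)\mid (p_k-a_k)u1_a=0\text{ for all }k\}.
\]
As in \cite{LM}, we take $e=e_\one$, $W=W(e)=W_\one$ and $\tau=\pi|_W$. The pullback of a $\gl_n$-module $V$ along $\tau$ is denoted by $V^\tau$.

It is easier to compute in $A=W_{\ep_n}$. Fix $g\in SL_n$ with $g\one=\ep_n$, and let $\sigma$ be conjugation by $\mathrm{diag}(1,g)$. It preserves the grading and the trace form, and it sends $e_\one$ to $e_{\ep_n}$. Hence $\sigma(W)=A$ and $\sigma\pi=\pi\sigma$. For $\la\in\Lambda_n^+$ the group $SL_n$ acts on $V(\la)$, and $g\,\tau(w)v=\pi(\sigma w)\,gv$. We identify $W$-modules with $A$-modules through $\sigma$. Then $V(\la)^\tau$ is isomorphic to $V(\la)$ with $A$ acting through $\pi$.

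\subsection{A PBW basis}

For $1\leq i\leq n$ define
\begin{equation}\label{y}
 y_i=\sum_{j<n}E_{ij}E_{jn}+E_{in}(I-n),\qquad Y_i=q_i+y_i.
\end{equation}
Thus $\pi(Y_i)=y_i$. Under $\gl_{n-1}$ these elements transform in the same way as the $E_{in}$:
\begin{equation}\label{cov}
 [E_{kl},Y_i]=\delta_{li}Y_k\qquad(k,l<n).
\end{equation}

\begin{lemma}\label{pbw}
\begin{enumerate}[$($a$)$]
\item The elements $E_{ij}$ with $j<n$ and $Y_1,\dots,Y_n$ lie in $A$. For any ordering of these elements, the ordered monomials in them form a basis of $A$.
\item The multiplication map $U(\mh)\otimes W\to U(\fp)$ is bijective.
\end{enumerate}
\end{lemma}

\begin{proof}
Define operators $\nabla_k$ on $U(\fp)$ by $(p_k-a_k)u1_a=\nabla_k(u)1_a$. Their common kernel is $W_a$. We have $\nabla_k(1)=0$, and \eqref{brackets} gives
\begin{align*}
 \nabla_k(E_{ij}u)&=E_{ij}\nabla_k(u)+\delta_{ki}\bigl(a_ju+\nabla_j(u)\bigr),\\
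 \nabla_k(q_iu)&=q_i\nabla_k(u)-(E_{ik}+\delta_{ki}I)u.
\end{align*}
Filter $U(\fp)$ by $\deg E_{ij}=1$ and $\deg q_i=3$, so that $\gr U(\fp)=S(\fp)$. By these formulas and induction, $\nabla_k$ lowers the filtration by one and induces on $S(\fp)$ the derivation $\sum_ja_j\,\partial/\partial E_{kj}$.

(a) Take $a=\ep_n$. Then $\gr A$ is killed by all $\partial/\partial E_{kn}$, so
\begin{equation}\label{grA}
 \gr A\subseteq\C[E_{ij},q_i\mid j<n].
\end{equation}
For $j<n$ we have $\nabla_k(E_{ij})=0$ and
\[
 \nabla_k(E_{ij}E_{jn})=\delta_{kj}E_{ij}+\delta_{ki},\qquad
 \nabla_k\bigl(E_{in}(I-n)\bigr)=\delta_{kn}E_{in}+\delta_{ki}(I-n+1).
\]
Summing, $\nabla_k(y_i)=E_{ik}+\delta_{ki}I=-\nabla_k(q_i)$. So the listed elements lie in $A$. The symbol of $Y_i$ is $q_i$. Hence \eqref{grA} is an equality, and (a) follows.

(b) Let $\mathfrak k_a=\{X\in\gl_n\mid Xa=0\}$. We have shown that $\gr A=S(\mathfrak k_{\ep_n}\oplus\mg(2))$. Applying $\sigma^{-1}$ gives $\gr W=S(\mathfrak k_\one\oplus\mg(2))$. Since $\gl_n=\mh\oplus\mathfrak k_\one$, the map in (b) induces a bijection of the associated graded spaces.
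\end{proof}

\begin{remark}
Although we shall not need it, $\tau$ is injective. Indeed, the Jacobian matrix of the quadratic symbols of $y_1,\dots,y_n$ with respect to $E_{1n},\dots,E_{nn}$ equals $\mathrm{diag}(1,\dots,1,2)$ at the point where $E_{nn}=1$ and all other variables vanish. So these symbols and the $E_{ij}$, $j<n$, are algebraically independent in $S(\gl_n)$.
\end{remark}

\subsection{Weight $\fsl_{n+1}$-modules and $W$-modules}

The monomials in the commuting, locally ad-nilpotent elements $p_i$ form an Ore subset $S$ of $U(\mg)$, see \cite[Lemma 4.2]{M}. The localization is $U_S=\bigoplus_{r\in\Z^n}U(\fp)p^r$, where $p^r=p_1^{r_1}\cdots p_n^{r_n}$. We record a weight by its values on $h_1,\dots,h_n$, so $p^r$ has weight $-r$. If $u=\sum_ru_r$ is the weight decomposition of $u\in U(\fp)$, put
\[
 \widehat u=\sum_ru_rp^r.
\]
The map $u\mapsto\widehat u$ is a linear bijection from $U(\fp)$ onto the zero weight space $U_S^0$. The next result is from \cite{LL}; we include a proof.

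\begin{proposition}\label{tensor}
The map $w\mapsto\widehat w$ is an algebra isomorphism from $W$ onto the centralizer $\widehat W$ of $\mh\oplus\mg(-2)$ in $U_S$. Multiplication gives a bijection
$\C[p_1^{\pm1},\dots,p_n^{\pm1}]\otimes U(\mh)\otimes\widehat W\to U_S$.
\end{proposition}

\begin{proof}
Each $p_i-1$ is locally nilpotent on $Q_\one$, because $\nabla_i$ lowers the filtration. So $Q_\one$ is a $U_S$-module, and $\widehat u1_\one=u1_\one$. Hence $z\mapsto z1_\one$ is a bijection $U_S^0\to Q_\one$. It sends $p_izp_i^{-1}$ to $p_iz1_\one$. Thus $\widehat u$ commutes with all $p_i$ if and only if $u\in W$. For $u\in U(\fp)$ and $w\in W$ we have $\widehat u\widehat w1_\one=\widehat uw1_\one=uw1_\one$, so $\widehat u\widehat w=\widehat{uw}$. This proves the first claim. Together with Lemma \ref{pbw}(b) it gives $U_S^0=U(\mh)\otimes\widehat W$. Finally, $U_S=\bigoplus_rp^rU_S^0$.
\end{proof}

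For $\mu\in\C^n$ and a $W$-module $N$, let $\mh$ act on $N$ by the weight $\mu$, and define the exact functor
\[
 G_\mu(N)=U_S\otimes_{U(\mh)\widehat W}N=\bigoplus_{r\in\Z^n}p^r\otimes N.
\]
Here $p^r\otimes N$ is the weight space of weight $\mu-r$. Suppose that $M$ is a weight $\mg$-module with weights in $\mu+\Z^n$ on which all $p_i$ are bijective. Then $M$ is a $U_S$-module, its weight space $M_\mu$ is a $W$-module, and the action map is an isomorphism
\begin{equation}\label{recover}
 G_\mu(M_\mu)\cong M.
\end{equation}
A weight $\mg$-module is \emph{cuspidal} if its weight spaces are finite-dimensional and all root vectors act injectively.

\begin{corollary}\label{weightspace}
Let $M$ be a cuspidal module with weights in $\mu+\Z^n$. Then $M\cong G_\mu(M_\mu)$, and $M$ is irreducible if and only if the $W$-module $M_\mu$ is irreducible.
\end{corollary}

\begin{proof}
The maps $p_i\colon M_\alpha\to M_{\alpha-\ep_i}$ and $q_i\colon M_{\alpha-\ep_i}\to M_\alpha$ are both injective, hence bijective. The same holds in each submodule of $M$. By \eqref{recover}, the submodules of $M$ are exactly the $G_\mu(N)$ with $N$ a $W$-submodule of $M_\mu$.
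\end{proof}

\section{Finite-dimensional irreducible $W$-modules}\label{Sec.3}

In this section we work with $A\cong W$, which acts on every $\gl_n$-module through $\pi$. We call $E_{ij}$ $(i<j<n)$ and $Y_i$ $(i<n)$ the \emph{raising elements}. The element $H=\sum_{i<n}(n-i)h_i$ of $A$ satisfies
\[
 [H,E_{ij}]=(j-i)E_{ij},\qquad [H,Y_i]=(n-i)Y_i,
\]
so the raising elements increase its eigenvalues by positive integers. Note that $A$ contains the whole lower triangular subalgebra $\mn^-=\sum_{i>j}\C E_{ij}$ of $\gl_n$.

\subsection{Restriction of $\gl_n$-modules}

A nonzero weight vector in a $\gl_n$-module is called \emph{primitive} if it is killed by all $E_{ij}$ with $i<j<n$.

\begin{lemma}\label{key}
Let $v$ be a primitive vector of weight $\nu\in\C^n$, and let $s<n$. If $E_{jn}v=0$ for all $j<s$, then
\[
 y_sv=(\nu_s-s+|\nu|)\,E_{sn}v.
\]
\end{lemma}

\begin{proof}
The vector $E_{sj}E_{jn}v$ is zero for $j<s$, equals $(\nu_s+1)E_{sn}v$ for $j=s$, and equals $[E_{sj},E_{jn}]v=E_{sn}v$ for $s<j<n$. By \eqref{y}, the total coefficient is $(\nu_s+1)+(n-1-s)+(|\nu|-n)$.
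\end{proof}

For $\la\in\C^n$, let $J_\la$ be the left ideal of $A$ generated by the raising elements, the $h_i-\la_i$ with $i<n$, and $Y_n-\la_n(|\la|-n)$.

\begin{lemma}\label{verma}
The map $u\mapsto uv_\la$ induces an isomorphism of $A$-modules $A/J_\la\cong M(\la)$. This module has a unique maximal $A$-submodule.
\end{lemma}

\begin{proof}
By \eqref{y}, $J_\la v_\la=0$. So we have maps $U(\mn^-)\to A/J_\la\to M(\la)$, and their composite is bijective. The first map is onto by Lemma \ref{pbw}(a), applied with $\mn^-$ on the left and the raising elements on the right. Hence both maps are bijective. The element $H$ is diagonalizable on $M(\la)$, and $\C v_\la$ is one of its eigenspaces. Every proper $A$-submodule lies in the sum of the other eigenspaces.
\end{proof}

Let $L(\la)$ be the irreducible quotient of this $A$-module. Since $V(\la)$ is a nonzero quotient of $M(\la)$, it too has a unique maximal $A$-submodule, with quotient $L(\la)$.

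\subsection{The classification}

\begin{theorem}\label{main}
Every finite-dimensional irreducible $W$-module $N$ is isomorphic to $L(\la)$ for some $\la\in\Lambda_n^+$. That is, $N$ is the unique irreducible quotient of $V(\la)^\tau$ for a finite-dimensional irreducible $\gl_n$-module $V(\la)$.
\end{theorem}

\begin{proof}
Consider an eigenspace of $H$ in $N$ whose eigenvalue has maximal real part. It is killed by the raising elements. It contains a common eigenvector $v$ of the commuting elements $h_1,\dots,h_{n-1},Y_n$, say with eigenvalues $\la_1,\dots,\la_{n-1},\eta$. As $N$ is a finite-dimensional $\gl_{n-1}$-module, $\la_i-\la_{i+1}\in\Z_{\geq0}$ for $i<n-1$.

Let $\la_n$ be either root of
\begin{equation}\label{quadratic}
 t\,(t+\la_1+\dots+\la_{n-1}-n)=\eta.
\end{equation}
The other root is then $\la_n'=n-|\la|$. We have $J_\la v=0$. By Lemma \ref{verma}, there is an $A$-homomorphism $M(\la)\to N$ with $v_\la\mapsto v$, and $N\cong L(\la)$. It remains to show that one of the two roots lies in $\la_{n-1}-\Z_{\geq0}$.

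The element $f=E_{n,n-1}\in A$ is nilpotent on $N$, since $[H,f]=-f$. Let $m\geq0$ be maximal with $f^mv\neq0$. In $M(\la)$, the vector $f^{m+1}v_\la$ is killed, for weight reasons, by all $E_{ij}$ with $i<j$ and $i<n-1$. Lemma \ref{key} and the usual $\fsl_2$ identity give
\begin{align*}
 y_{n-1}f^{m+1}v_\la
 &=(\la_{n-1}-m-\la_n')\,E_{n-1,n}f^{m+1}v_\la\\
 &=(m+1)(\la_{n-1}-m-\la_n')(\la_{n-1}-m-\la_n)\,f^mv_\la.
\end{align*}
In $N$ the left side maps to zero, whereas $f^mv_\la$ does not. So $\la_{n-1}-m$ is a root of \eqref{quadratic}.
\end{proof}

\subsection{Composition factors of $V(\la)^\tau$}

Fix $\la\in\Lambda_n^+$. We use the branching rule \cite[Section 8.1]{GW} in the following form. The module $V(\la)$ has a primitive vector of weight $\nu$ if and only if
\begin{equation}\label{branch}
 |\nu|=|\la|\quad\text{and}\quad
 \la_i-\nu_i,\ \nu_i-\la_{i+1}\in\Z_{\geq0}\ \text{ for all }i<n,
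\end{equation}
and this vector is unique up to a scalar. Since $y_n$ commutes with $\gl_{n-1}$ and $I$, every primitive vector is an eigenvector of $y_n$. We call a primitive vector \emph{singular} if it is killed by $y_1,\dots,y_{n-1}$.

\begin{lemma}\label{length}
The length of the $A$-module $V(\la)$ is at most the dimension of the span of its singular vectors.
\end{lemma}

\begin{proof}
Take an $SU(n)$-invariant positive definite Hermitian form on $V(\la)$. The weight spaces are orthogonal, and $E_{ij}$ is adjoint to $E_{ji}$ for $i\neq j$. An $A$-submodule $K$ is stable under all $E_{ij}$ with $j<n$. It is also stable under $\mh$, because $I$ acts by a scalar. Hence $K^\perp$ is stable under $\mh$ and all $E_{ij}$ with $i<n$. By \eqref{y}, it is stable under the raising elements.

If $K\subsetneq K'$ are $A$-submodules, it follows that a weight vector of $K'\cap K^\perp$ with maximal $H$-eigenvalue is singular. A composition series thus yields pairwise orthogonal singular vectors, one for each factor.
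\end{proof}

Put $k_i=\la_i-i+|\la|$, so that $k_i-k_{i+1}=\la_i-\la_{i+1}+1\in\Z_{\geq1}$. We call an index $s<n$ \emph{critical} if $k_s\in\Z$ and $k_s>0>k_{s+1}$. Equivalently, $k_s$ is an integer with $1\leq k_s\leq\la_s-\la_{s+1}$. There is at most one critical index.

\begin{lemma}\label{singular}
The module $V(\la)$ has a singular vector of weight $\nu\neq\la$ if and only if there is a critical index $s$ and $\nu=\la-k_s(\ep_s-\ep_n)$.
\end{lemma}

\begin{proof}
Let $v$ be singular of weight $\nu\neq\la$. It is not a highest weight vector for $\gl_n$, so there is a least $s<n$ with $E_{sn}v\neq0$. Lemma \ref{key} gives $\nu_s-s+|\la|=0$. Put $v_m=E_{sn}^mv$, and let $k\geq1$ be maximal with $v_k\neq0$. For $i,j<n$ we have
\[
 [E_{in},E_{sn}]=0,\qquad [E_{ij},E_{sn}]=\delta_{js}E_{in},\qquad
 [y_i,E_{sn}]=E_{in}E_{sn}.
\]
By induction, $v_0,\dots,v_k$ are primitive, are killed by $E_{in}$ for $i<s$, and satisfy
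\begin{equation}\label{string}
 y_iv_m=mE_{in}v_m\qquad(i<n).
\end{equation}
Suppose that $E_{tn}v_k\neq0$ for some $t<n$, and take the least such $t$. Then $t>s$, and comparing \eqref{string} with Lemma \ref{key} gives
\[
 k=\nu_t-t+|\la|=(\nu_t-\nu_s)-(t-s)<0,
\]
which is absurd. So $v_k$ is a highest weight vector, and $\nu=\la-k(\ep_s-\ep_n)$. Now $k=\la_s-\nu_s=k_s$, and $s$ is critical by \eqref{branch}.

Conversely, let $s$ be critical and $\nu=\la-k_s(\ep_s-\ep_n)$. By \eqref{branch} there is a primitive vector $v$ of weight $\nu$. If $i<n$ is the least index with $y_iv\neq0$, then $y_iv$ is primitive by \eqref{cov}. Its weight is $\nu+\ep_i-\ep_n$, so \eqref{branch} forces $i=s$. The same argument with $E_{in}$ in place of $y_i$ shows that $E_{jn}v=0$ for $j<s$. But then $y_sv=0$ by Lemma \ref{key}. Hence $v$ is singular.
\end{proof}

\begin{theorem}\label{factors}
Let $\la\in\Lambda_n^+$. If there is no critical index, then $V(\la)^\tau$ is irreducible. If $s$ is critical, there is a nonsplit exact sequence
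\[
 0\longrightarrow L(\la-k_s\ep_s)\longrightarrow V(\la)^\tau\longrightarrow L(\la)\longrightarrow0.
\]
\end{theorem}

\begin{proof}
By Lemmas \ref{length} and \ref{singular}, the length is one in the first case and at most two in the second. Let $s$ be critical and $k=k_s$, and let $v$ be the singular vector of weight $\la-k(\ep_s-\ep_n)$. By Lemma \ref{pbw}(a), $Av=U(\mn^-)v$, which is a proper submodule. So the length is two and $Av$ is irreducible. As the maximal submodule of $V(\la)$ is unique, $Av$ has no complement and the quotient is $L(\la)$.

To identify $Av$, let $\eta_m$ be the eigenvalue of $y_n$ on $v_m=E_{sn}^mv$, for $0\leq m\leq k$. From \eqref{y} we get $[y_n,E_{sn}]=E_{nn}E_{sn}-y_s$. Applying this to $v_m$ for $m<k$ and using \eqref{string} gives
$\eta_{m+1}-\eta_m=\la_n+k-2m-1$. Summing over $m$, we obtain
\[
 \eta_0=\eta_k-k\la_n=\la_n(|\la|-k-n).
\]
Thus $J_{\la-k\ep_s}v=0$, and $Av\cong L(\la-k\ep_s)$.
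\end{proof}

In terms of the dot-action orbits used in \cite{LM}, the theorem reads as follows.

\begin{corollary}\label{dot}
\begin{enumerate}[$($a$)$]
\item Let $\la\in\Lambda_n^+$. If $|\la|+\la_1\notin\Z$, or if $-|\la|=\la_i-i$ for some $i$, then $V(\la)^\tau$ is irreducible.
\item Let $\kappa\in\Lambda_n^+$ and $\kappa_0=-|\kappa|$, and assume that $\kappa_0-\kappa_1\in\Z_{\geq0}$. For $0\leq i\leq n$ put
\[
 \kappa(i)=(\kappa_0+1,\dots,\kappa_{i-1}+1,\kappa_{i+1},\dots,\kappa_n).
\]
Then $V(\kappa(i))^\tau$ is irreducible for $i=0$ and $i=n$. For $0<i<n$ it has length two, with submodule $L(\kappa(i-1))$ and quotient $L(\kappa(i))$.
\end{enumerate}
\end{corollary}

\begin{proof}
In (a), either no $k_j$ is an integer or some $k_i$ is zero, so no index is critical. In (b), for $\la=\kappa(i)$ we have $|\la|=i-\kappa_i$. Hence $k_j$ is a positive integer for $j\leq i$ and a negative integer for $j>i$. A critical index exists exactly when $0<i<n$. It is then $i$, and $\la-k_i\ep_i=\kappa(i-1)$.
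\end{proof}

\section{Realizations of irreducible cuspidal $\fsl_{n+1}$-modules}\label{Sec.4}

In this section we identify $G_\mu(V(\la)^\tau)$ with a Shen--Larsson module and decide when it and its quotient $G_\mu(L(\la))$ are cuspidal. Throughout, $\la\in\Lambda_n^+$ and $\mu\in\C^n$.

\subsection{$G_\mu(V(\la)^\tau)$ as a Shen--Larsson module}

Let $D_n$ be the Weyl algebra with generators $x_i$ and $\partial_i=\partial/\partial x_i$. For a $D_n$-module $P$ and a $\gl_n$-module $V$, the Shen--Larsson module $T(P,V)$ is the space $P\otimes V$, on which $\mg$ acts through the homomorphism $\psi\colon U(\mg)\to D_n\otimes U(\gl_n)$ given by
\begin{equation}\label{psi}
\begin{gathered}
 \psi(p_i)=-\partial_i\otimes1,\qquad
 \psi(E_{ij})=x_i\partial_j\otimes1+1\otimes E_{ij},\\
 \psi(q_i)=(x_i\otimes1)\psi(I)+\sum_jx_j\otimes E_{ij},
\end{gathered}
\end{equation}
see \cite{Sh,LL}. For $\gamma\in\C^n$, let $P(\gamma)=x^\gamma\C[x_1^{\pm1},\dots,x_n^{\pm1}]$.

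We also use a Fourier transform of such a module; compare \cite{GN}. Put $t_i=-\partial_i$, and let $\widetilde D$ be the localization of $D_n$ at $t_1,\dots,t_n$. The module
\[
 \widetilde P(\gamma)=\widetilde D\Big/\sum_i\widetilde D(x_i\partial_i-\gamma_i)
\]
has the basis $t^r\xi$, $r\in\Z^n$, where $\xi$ is the image of $1$, and $x_i\partial_i$ acts on $t^r\xi$ by $\gamma_i-r_i$. If no $\gamma_i$ is an integer, then the $t_i$ are bijective on $P(\gamma)$ and $t^rx^\gamma$ is a nonzero multiple of $x^{\gamma-r}$. In that case $\xi\mapsto x^\gamma$ defines an isomorphism $\widetilde P(\gamma)\cong P(\gamma)$.

\begin{proposition}\label{shen}
We have $G_\mu(V(\la)^\tau)\cong T(\widetilde P(\mu-\la),V(\la))$. If $\mu_i-\la_i\notin\Z$ for all $i$, this module is isomorphic to $T(P(\mu-\la),V(\la))$.
\end{proposition}

\begin{proof}
Extend $\psi$ to $U_S\to\widetilde D\otimes U(\gl_n)$. The target is the direct sum of
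\[
 Z=\C[t_1^{\pm1},\dots,t_n^{\pm1}]\otimes U(\gl_n)
 \quad\text{and}\quad
 R=\sum_jx_j\widetilde D\otimes U(\gl_n).
\]
Here $Z$ is the centralizer of the $t_i$, and $R$ is a right ideal stable under left multiplication by $1\otimes U(\gl_n)$. By \eqref{psi}, the congruence $\psi(u)\equiv1\otimes\pi(u)$ modulo $R$ holds for $u\in\fp$, and hence for all $u\in U(\fp)$. Let $w\in W$ have weight components $w_r$. Then $\psi(\widehat w)\equiv\sum_rt^r\otimes\pi(w_r)$ modulo $R$. Both sides lie in $Z$, because $\widehat w$ commutes with the $p_i$. Therefore
\[
 \psi(\widehat w)=\sum_rt^r\otimes\pi(w_r).
\]
Write $T=T(\widetilde P(\mu-\la),V(\la))$. The last formula shows that the map $T\to V(\la)^\tau$, $t^r\xi\otimes v\mapsto v$, is a $W$-homomorphism. Its restriction to $T_\mu=\bigoplus_\alpha t^{\alpha-\la}\xi\otimes V(\la)_\alpha$ is bijective. Now apply \eqref{recover}.
\end{proof}

\subsection{The realization theorem}

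\begin{lemma}\label{cuspidal}
The following are equivalent.
\begin{enumerate}[$($a$)$]
\item $G_\mu(V(\la)^\tau)$ is cuspidal.
\item $G_\mu(L(\la))$ is cuspidal.
\item For all $i$,
\begin{equation}\label{generic}
 \mu_i-\la_i\notin\Z\quad\text{and}\quad|\mu|+\la_i\notin\Z.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{psi},
\[
 \psi(p_iq_i)=-\bigl((x_i\partial_i+1)\otimes1\bigr)\bigl(\psi(I)+1\otimes E_{ii}\bigr)
 -\sum_{j\neq i}\partial_ix_j\otimes E_{ij}.
\]
The last sum raises the eigenvalue of $1\otimes E_{ii}$ by one. So, by Proposition \ref{shen}, $p_iq_i$ is triangular on the weight space of $G_\mu(V(\la)^\tau)$ of weight $\beta$, and its eigenvalues there have the form
\begin{equation}\label{eigen}
 -(\beta_i-c+1)(|\beta|+c),
\end{equation}
where $c\in\la_i+\Z$ is an eigenvalue of $E_{ii}$ on $V(\la)$.

(c)$\Rightarrow$(a). Each $p_i$ is bijective. The numbers \eqref{eigen} are nonzero, so $q_i$ is injective. For $i\neq j$, the element $E_{ij}$ acts on $T(P(\mu-\la),V(\la))$ as the sum of the bijection $x_i\partial_j\otimes1$ and the nilpotent operator $1\otimes E_{ij}$, which commute. So it is bijective.

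(a)$\Rightarrow$(b). The root vectors are bijective on $G_\mu(V(\la)^\tau)$, hence surjective on its quotient $G_\mu(L(\la))$. All weight spaces of the quotient have the same finite dimension, so the root vectors are injective on it.

(b)$\Rightarrow$(c). Fix $i$, and choose an eigenvector $z$ of $p_iq_i$ of weight $\mu$ in $G_\mu(L(\la))$. By \eqref{eigen}, for some $c\in\la_i+\Z$ it is killed by
\[
 C=p_iq_i+(h_i-c+1)(I+c).
\]
By \eqref{brackets}, the commutators of $p_i$ with the two summands are $-p_i(h_i+I)$ and $p_i(h_i+I)$. Hence $C$ commutes with $p_i$, and it kills $p_i^{-m}z$ for every $m\in\Z$. This vector has weight $\mu+m\ep_i$, and $p_iq_i$ is injective. Therefore
\[
 (\mu_i+m-c+1)(|\mu|+m+c)\neq0\qquad\text{for all }m\in\Z,
\]
which is \eqref{generic}.
\end{proof}

\begin{theorem}\label{realization}
Up to isomorphism, the irreducible cuspidal $\fsl_{n+1}$-modules with weights in $\mu+\Z^n$ are exactly the modules $G_\mu(L(\la))$, where $\la\in\Lambda_n^+$ satisfies \eqref{generic}. For such $\la$, the module $G_\mu(L(\la))$ is the unique irreducible quotient of the cuspidal module
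\[
 G_\mu(V(\la)^\tau)\cong T(P(\mu-\la),V(\la)),
\]
which has length at most two.
\end{theorem}

\begin{proof}
Let $M$ be irreducible and cuspidal with weights in $\mu+\Z^n$. By Corollary \ref{weightspace} and Theorem \ref{main}, $M\cong G_\mu(L(\la))$ for some $\la\in\Lambda_n^+$. Lemma \ref{cuspidal} gives \eqref{generic}.

Conversely, assume \eqref{generic}. Then $G_\mu(V(\la)^\tau)$ and $G_\mu(L(\la))$ are cuspidal by Lemma \ref{cuspidal}, and the displayed isomorphism is Proposition \ref{shen}. As shown in the proof of Corollary \ref{weightspace}, the submodules of $G_\mu(V(\la)^\tau)$ correspond to those of $V(\la)^\tau$. The remaining claims therefore follow from Theorem \ref{factors}.
\end{proof}

\begin{thebibliography}{BK2}

\bibitem[BK]{BK} J. Brundan, A. Kleshchev, Shifted Yangians and finite $W$-algebras, Adv. Math. 200 (2006), 136--195.

\bibitem[BK2]{BK2} J. Brundan, A. Kleshchev, Representations of shifted Yangians and finite $W$-algebras, Mem. Amer. Math. Soc. 196 (2008), no. 918.

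\bibitem[F]{F} S. Fernando, Lie algebra modules with finite-dimensional weight spaces, I, Trans. Amer. Math. Soc. 322 (1990), 757--781.

\bibitem[GW]{GW} R. Goodman, N. Wallach, Symmetry, Representations, and Invariants, Graduate Texts in Mathematics 255, Springer, 2009.

\bibitem[GN]{GN} D. Grantcharov, K. Nguyen, Exponentiation and Fourier transform of tensor modules of $\mathfrak{sl}(n+1)$, arXiv:2011.09975.

\bibitem[GS]{GS} D. Grantcharov, V. Serganova, Cuspidal representations of $\mathfrak{sl}(n+1)$, Adv. Math. 224 (2010), 1517--1547.

\bibitem[K]{K} B. Kostant, On Whittaker vectors and representation theory, Invent. Math. 48 (1978), 101--184.

\bibitem[Liu]{Liu} G. Liu, Root vector localization and minimal nilpotent finite $W$-algebras, arXiv:2611.05855.

\bibitem[LM]{LM} G. Liu, M. Li, Irreducible cuspidal $\mathfrak{sl}_{n+1}$-modules from finite-dimensional modules over the minimal nilpotent finite $W$-algebra, arXiv:2505.19417.

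\bibitem[LL]{LL} G. Liu, Y. Li, Whittaker categories and the minimal nilpotent finite $W$-algebras for $\mathfrak{sl}_{n+1}$, arXiv:2304.08791.

\bibitem[L]{L} I. Losev, Finite-dimensional representations of $W$-algebras, Duke Math. J. 159 (2011), 99--143.

\bibitem[M]{M} O. Mathieu, Classification of irreducible weight modules, Ann. Inst. Fourier 50 (2000), 537--592.

\bibitem[Pe]{Pe} A. Petukhov, Finite-dimensional representations of minimal nilpotent $W$-algebras and zigzag algebras, Represent. Theory 22 (2018), 223--245.

\bibitem[Pr1]{Pr1} A. Premet, Special transverse slices and their enveloping algebras, Adv. Math. 170 (2002), 1--55.

\bibitem[Pr2]{Pr2} A. Premet, Enveloping algebras of Slodowy slices and the Joseph ideal, J. Eur. Math. Soc. 9 (2007), 487--543.

\bibitem[Sh]{Sh} G. Shen, Graded modules of graded Lie algebras of Cartan type. I. Mixed products of modules, Sci. Sinica Ser. A 29 (1986), 570--581.

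\end{thebibliography}

\end{document}
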